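# Post hoc inference with templates learned from the data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Post hoc bounds on false positives can be obtained by calibrating a family of thresholds, called a template, on transformations of the data. Blanchard, Neuvial and Roquain proved that this controls the joint error rate (JER) for a deterministic template. They left open the case of the balanced template, which is computed from the data. We extend their theorem to templates learned from within-pair differences of the observations. In location models this gives finite-sample control without sample splitting. For $m$ hypotheses and $n$ Gaussian observations with arbitrary correlations, the learned procedure asymptotically matches the one that knows the correlations, provided $\log m=o(n^{1/3})$. We also answer the open question in the negative: the original balanced procedure can have JER arbitrarily close to one, even with independent Gaussian noise. Under the randomization assumption alone, its worst-case JER with $K$ thresholds is exactly $\min(1,K\alpha)$. Under that assumption, a valid rule that is based on the $K$ smallest $p$-values and exhausts its level cannot learn a template.

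## 1. Introduction

When many hypotheses are tested, the set that is finally reported is often chosen after looking at the data. Post hoc inference (Goeman and Solari, 2011) allows for this by bounding the number of false positives in all sets simultaneously. Blanchard, Neuvial and Roquain (2017), hereafter BNR, derive such bounds from thresholds that control the JER. Their main result, Theorem 5.8, handles unknown dependence. One fixes a one-parameter family of thresholds, the template, and tunes the parameter by permutations or sign flips.

The shape of the template strongly affects power, and a suitable shape depends on the unknown dependence. It is therefore natural to learn it. The *balanced* template, which goes back to Meinshausen (2006), uses the quantiles of each ordered $p$-value under the transformations. BNR observed that neither their proof nor Meinshausen's covers a template of this kind, although their simulations suggested that the JER is controlled.

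Later work has avoided the difficulty. Hemerik, Solari and Goeman (2019) require a family chosen independently of the data, and Blain, Thirion and Neuvial (2022) learn it on external data. Andreella et al. (2023) note that reusing the analysed data has no formal guarantee but appears harmless in practice. We know of no earlier proof or counterexample.

This paper makes three contributions.

- **Validity.** The theorem of BNR extends to templates learned from the analysed sample, if the learning uses within-pair differences and the calibration moves pairs together (Theorem 3.1 and Proposition 3.2). The $p$-values are unchanged.
- **Efficiency.** For Gaussian noise, the resulting balanced procedure is essentially as powerful as its known-dependence counterpart, uniformly in the correlations and the signal (Theorem 3.3).
- **Necessity of a change.** The original balanced procedure is invalid (Theorems 4.1 and 4.2). Under the assumption of BNR alone, no procedure in a natural class can learn its template and exhaust its level (Theorem 4.3).

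Several ingredients come from earlier work. Learning from an invariant statistic is a known device in randomization testing; see Biggs, Schrab and Gretton (2023) and Ignatiadis and Roquain (2026). The additional difficulty here is that the false nulls are not invariant and may depend on the true ones. Orthogonal subgroups of sign flips were used to keep the signal out of the reference distribution by Koning and Hemerik (2022) and Koning (2023). Arlot, Blanchard and Roquain (2010) and Zinovev (2026) use centering for the same purpose, with one fixed statistic. For a single threshold, Meinshausen, Maathuis and Bühlmann (2011) compare the permutation procedure with an oracle.

Section 2 sets up the framework. Section 3 contains the positive results and Section 4 the negative ones. Section 5 discusses what remains open, and the proofs are in the appendices.

## 2. Framework and assumptions

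### 2.1. JER and templates

We observe $X$ and compute $p$-values $p(X)=(p_i(X))_{i\in\mathbb N_m}$, where $\mathbb N_m=\{1,\dots,m\}$. The set of true nulls is $\mathcal H_0$. Fix $K\le m$ and $\alpha\in(0,1)$. Inequalities between vectors are understood coordinatewise.

For $A\subset\mathbb N_m$, let $p_{(k:A)}$ be the $k$-th smallest of the $p_i$, $i\in A$, with $p_{(k:A)}=\infty$ if $k>|A|$. We write $p_{(k:m)}$ when $A=\mathbb N_m$. The vector $(p_{(k:A)})_{k\le K}$ is the *curve* of $p$ on $A$. A curve $x$ *crosses* $t\in[0,1]^K$ if $x_k<t_k$ for some $k$.

The JER of a possibly random vector $t$ is the probability that the curve of $p(X)$ on $\mathcal H_0$ crosses $t$. By Proposition 2.1 of BNR, it is also the probability that the post hoc bound
$$
\forall R\subset\mathbb N_m,\qquad |R\cap\mathcal H_0|\le\min_{k\le K}\big(\#\{i\in R:p_i(X)\ge t_k\}+k-1\big)
$$
fails. Larger thresholds give better bounds.

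A *template* is a map $\lambda\in[0,1]\mapsto t(\lambda)\in[0,1]^K$ with $t(0)=0$ whose coordinates are non-decreasing and left-continuous.

### 2.2. Calibration under unknown dependence

A finite group $\mathcal G$ acts on the observations. Let $g_1$ be the identity, and choose $g_2,\dots,g_B$ by one of two schemes:

- **(a)** independently and uniformly in $\mathcal G$, independently of everything else;
- **(b)** so that $g_1,\dots,g_B$ lists $\mathcal G$.

Let $c_j(A)$ be the curve of $p(g_j.X)$ on $A$, and put $c_j=c_j(\mathbb N_m)$. The *calibration* of a template is
$$
\lambda(A)=\max\{\lambda\in[0,1]:\ \text{at most }\alpha B\text{ of }c_1(A),\dots,c_B(A)\text{ cross }t(\lambda)\}. \tag{1}
$$
It is non-increasing in $A$. The *single-step* procedure uses $t(\lambda(\mathbb N_m))$. The *step-down* procedure uses $t(\lambda(\widehat A))$, where $\widehat A$ is the limit of the decreasing sequence
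$$
A^{(0)}=\mathbb N_m,\qquad A^{(j+1)}=\{i:\ p_i(X)\ge t_1(\lambda(A^{(j)}))\}. \tag{2}
$$

BNR prove that, with scheme (a) and a deterministic template, both procedures have JER at most $\alpha$ under the assumption
$$
\forall h\in\mathcal G,\qquad (p_{\mathcal H_0}(g.X))_{g\in\mathcal G}\sim(p_{\mathcal H_0}(g.h.X))_{g\in\mathcal G}. \tag{Rand}
$$

### 2.3. Location models

Let $X$ be an $m\times n$ matrix with columns $X_1,\dots,X_n$. We test $\mu_i=0$ for each $i$, and $p_i$ may be any function of row $i$.

**One sample.** Here $X_j=\mu+\varepsilon_j$, and $(s_j\varepsilon_j)_j\sim(\varepsilon_j)_j$ for all $s\in\{\pm1\}^n$. Sign vectors act by $(s.X)_j=s_jX_j$.

**Two samples.** Here $X_j=\mu\mathbf 1\{j>n_1\}+\varepsilon_j$, with exchangeable $\varepsilon_j$ and with $n_1$ and $n$ even.

**Gaussian model.** This is the one-sample model with i.i.d. $\varepsilon_j\sim\mathcal N(0,\Sigma)$, where $\Sigma_{ii}=1$, and
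$$
p(X)=\varphi\Big(n^{-1/2}\sum_jX_j\Big),\qquad\varphi(z)=\big(2\overline\Phi(|z_i|)\big)_{i\le m}.
$$
The function $\overline\Phi$ is the standard normal upper tail.

## 3. JER control with a learned template

### 3.1. Valid calibration

Let $W(X)$ be a statistic such that
$$
\forall h\in\mathcal G,\qquad\big(W(X),(p_{\mathcal H_0}(g.X))_g\big)\sim\big(W(X),(p_{\mathcal H_0}(g.h.X))_g\big). \tag{Rand$_W$}
$$

**Theorem 3.1.** *Assume $(\mathrm{Rand}_W)$. Let the template be any measurable function of $W(X)$ and of an independent random variable $\xi$. Under either scheme, the single-step and step-down procedures have JER at most $\alpha$.*

A constant $W$ gives the theorem of BNR, and the proof is a conditional version of theirs. The real task is to find an informative $W$.

We look for a statistic that is invariant under $\mathcal G$ and unaffected by $\mu$. For the full sign group, such a statistic is constant. Indeed, it is unchanged by adding any matrix $\mu s^\top$, and these matrices span $\mathbb R^{m\times n}$. We therefore pass to a subgroup.

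### 3.2. Learning from pairs

Group the observations into the pairs $\{2l-1,2l\}$, for $l\le N=\lfloor n/2\rfloor$, and set $D_l=X_{2l-1}-X_{2l}$.

**Proposition 3.2.** *Assumption $(\mathrm{Rand}_W)$ holds in the following cases.*

1. *In the one-sample model, $\mathcal G$ is any group of sign vectors that are constant on each pair, and $W=(D_1,\dots,D_N)$ with each vector recorded up to its sign.*
2. *In the two-sample model, $\mathcal G$ is any group of permutations of the pairs, and $W$ is the multiset $\{D_1,\dots,D_N\}$.*

Thus the size of the template, its shape and any tuning parameter may be chosen from $W$. A smaller size is obtained by setting some coordinates to zero. Every observation still enters the $p$-values.

### 3.3. Comparison with known dependence

Consider the Gaussian model, and let $q=\varphi(\zeta)$ with $\zeta\sim\mathcal N(0,\Sigma)$. When $\Sigma$ is known, the balanced procedure of BNR takes $t^\Sigma_k(\lambda)$ to be the $\lambda$-quantile of $q_{(k:m)}$. It is calibrated by
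$$
\lambda^\Sigma(\alpha,A)=\max\{\lambda\in[0,1]:\ \mathbb P(\text{the curve of }q\text{ on }A\text{ crosses }t^\Sigma(\lambda))\le\alpha\}.
$$

We imitate it in two steps, without knowing $\Sigma$.

**Learning.** Normalize each $D_l$ so that its first nonzero coordinate is positive. Draw i.i.d. uniform signs $\xi_{ul}$, for $u\le M$ and $l\le N$. Let $\widehat F_k$ be the empirical distribution function of the $k$-th smallest coordinates of
$$
\varphi\Big(n^{-1/2}\sum_l\xi_{ul}D_l\Big),\qquad u=1,\dots,M.
$$
Set $\widehat t_k(\lambda)=\min\{x\in[0,1]:\widehat F_k(x)\ge\lambda\}$.

**Calibration.** Let $B=2^a$, and suppose that $2B$ divides $n$. Split the pairs into $B$ equal blocks labelled by $v\in\{0,1\}^a$. For $w\in\{0,1\}^a$, take the sign vector equal to $(-1)^{\langle w,v\rangle}$ on block $v$. These $B$ mutually orthogonal vectors form a group, which we use with scheme (b).

We call this the *paired balanced procedure*. By Theorem 3.1 and Proposition 3.2, it controls the JER throughout the one-sample model, Gaussian or not. The next result concerns its power.

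**Theorem 3.3.** *There is an absolute constant $C$ with the following property. Let $\eta\in(0,1/2]$, $\beta\in(0,1)$ and $\ell=\log(4m/(\alpha\beta))$. Suppose that*
$$
n\ge\frac{C\ell^3}{\eta^2},\qquad B\ge\frac{C\ell}{\alpha\eta^2},\qquad M\ge\frac{CK\ell}{\alpha\eta^2}.
$$
*Then, in the Gaussian model with any $\Sigma$ and $\mu$, the following holds with probability at least $1-\beta$. The thresholds of the paired balanced procedure are at least those obtained from the template $t^\Sigma$ with the calibration*
$$
A\mapsto(1-\eta)\,\lambda^\Sigma\big((1-\eta)\alpha,A\big).
$$
*This is true both for the single-step versions and for the step-down versions of the two procedures.*

In particular, fix $\alpha$ and suppose that $\log m=o(n^{1/3})$. Then $\eta$ and $\beta$ may tend to zero with $B=o(n)$, and $K=m$ is allowed. The divisibility condition can be met by dropping fewer than $2B$ observations.

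The events $\{q_{(k:m)}\le x\}$ may be very rare, and for $k>1$ they are in general neither rectangles nor complements of rectangles. The proof therefore relies on a relative error bound for arbitrary symmetric sets, which does not depend on the dimension.

**Lemma 3.4.** *Let $\zeta_1,\dots,\zeta_N$ be i.i.d. centered Gaussian vectors. Let $E=-E$ be a Borel set with $\kappa=\mathbb P(\zeta_1\in E)\ge e^{-L}$, where $L\ge1$. Put*
$$
\widehat\kappa=2^{-N}\sum_{s\in\{\pm1\}^N}\mathbf 1\Big\{N^{-1/2}\sum_ls_l\zeta_l\in E\Big\}.
$$
*For every even integer $\nu\ge2$ with $\nu L^2\le N$,*
$$
\|\widehat\kappa/\kappa-1\|_{L^\nu}\le C_1L\sqrt{\nu/N},
$$
*where $C_1$ is an absolute constant.*

## 4. Limits of the randomization assumption

### 4.1. The plug-in balanced procedure

The balanced template in Section 6.2 of BNR is computed from the same curves that calibrate it. For $\lambda>0$, $t_k(\lambda)$ is the $\lceil\lambda B\rceil$-th smallest of $c_{1,k},\dots,c_{B,k}$. We call the resulting single-step procedure, with scheme (a), the *plug-in procedure*. Its step-down version has larger thresholds, so the lower bounds below apply to that version too.

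**Theorem 4.1.** *Consider the plug-in procedure in the Gaussian model, with $\mathcal G=\{\pm1\}^n$.*

1. *For $\Sigma=I$ and all $n,B\ge2$,*
$$
\sup_{m,K,\mu}\mathrm{JER}=\mathbb P\big(1+\mathrm{Bin}(B-1,2^{1-n})\le\alpha B\big).
$$
2. *Let $B\ge1/\alpha$ and $\delta>0$. For all large $n$, there are $m$, $\Sigma$ and $\mu$ such that the procedure with $K=m$ has JER at least $1-\delta$.*

For $B\ge1/\alpha$, the right-hand side in part 1 tends to one as $n\to\infty$. The proof approaches this value by taking $K$ very large, so there is no conflict with the published simulations. It also shows that the level is already exceeded for $K=2$ when $B=1/\alpha$ and $n,m$ are large.

Under (Rand) alone, increasing $B$ does not help.

**Theorem 4.2.** *Fix $K$ and $\alpha$. The supremum of the JER of the plug-in procedure, over all $B$ and all models satisfying* (Rand), *is $\min(1,K\alpha)$. It is approached by fixed models with $B\to\infty$.*

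### 4.2. Rules that exhaust the level

One may still hope that some other use of the curves permits learning under (Rand). Consider scheme (b), and put $r=\lfloor\alpha B\rfloor$.

A *rule* is a measurable map $T$ from $c=(c_1,\dots,c_B)$ to $[0,1]^K$ that does not depend on the order of the curves. Let $S(c)$ be the set of $j$ such that $c_j$ crosses $T(c)$. The rule is *exhaustive* if $|S(c)|=r$ for Lebesgue-almost every $c$. It then has JER exactly $r/B$ when all nulls are true, (Rand) holds and $c$ has a density. An example is the calibration of a continuous, strictly increasing deterministic template with $t_K(1)=1$.

**Theorem 4.3.** *Suppose that $r\ge1$, $B\ge r+\max(K,2)$ and $m\ge2K$. Let $T$ be an exhaustive rule with JER at most $\alpha$ in every model satisfying* (Rand). *Then, for every $Q\ge B$ and almost every collection of $Q$ curves, there is a deterministic template with the following property. For every tuple $c$ of $B$ distinct members of the collection, the curves that cross its calibrated thresholds are exactly those indexed by $S(c)$.*

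One template serves all subsets of an arbitrarily large collection, so the rule learns nothing from the particular curves it is given. In this sense, the restriction to deterministic templates in BNR cannot be lifted without further structure such as $(\mathrm{Rand}_W)$. The statement was suggested by the characterization of monotone bargaining solutions as fixed paths (Thomson and Myerson, 1980).

## 5. Discussion

### 5.1. Scope of the results

Proposition 3.2 needs the signal to be a shift, so that it cancels within pairs. Pairing also shrinks the group. The orthogonal group of Section 3.3 has at most $n/2$ elements, so for small $n$ one may prefer random draws from the group of all paired flips. These remain valid, but Theorem 3.3 does not cover them.

Theorem 4.3 concerns rules that see only the $K$ smallest $p$-values of each transformation. It does not cover closed testing procedures that use the labels of the hypotheses.

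### 5.2. Open questions

We have proved efficiency only for Gaussian noise with known marginal variances. We do not know whether the exponent in $n\gtrsim\log^3m$ can be lowered. Our step-down procedure keeps the learned template fixed, so the question of updating it at each step (Section 8.2 of BNR) is not settled here.

## Appendix A. Proofs for Section 3

### A.1. Proof of Theorem 3.1

Write $Y_g=p_{\mathcal H_0}(g.X)$. The event that $c_1(\mathcal H_0)$ crosses $t(\lambda(\mathcal H_0))$ is determined by $W$, $\xi$ and $(Y_{g_1},\dots,Y_{g_B})$. Let $h$ be uniform on $\mathcal G$ and independent of everything else. By $(\mathrm{Rand}_W)$, the probability of the event is unchanged if this tuple is replaced by $(Y_{g_1h},\dots,Y_{g_Bh})$.

Now condition on $X$, $\xi$ and the multiset $\{g_1h,\dots,g_Bh\}$. This fixes the template and the calibrated level, and at most $\alpha B$ of the $B$ curves cross. In both schemes, $g_1h$ is a uniform pick from the multiset. Hence the event has probability at most $\alpha$.

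Outside this event, $p_i(X)\ge t_1(\lambda(\mathcal H_0))$ for all $i\in\mathcal H_0$. If $\mathcal H_0\subset A^{(j)}$, then $\lambda(A^{(j)})\le\lambda(\mathcal H_0)$, and (2) gives $\mathcal H_0\subset A^{(j+1)}$. By induction, both procedures use thresholds at most $t(\lambda(\mathcal H_0))$, which the null curve does not cross. ∎

### A.2. Proof of Proposition 3.2

In both cases $W(X)=W(\varepsilon)=W(h.\varepsilon)$ for all $h\in\mathcal G$. Also $p_{\mathcal H_0}(g.X)=p_{\mathcal H_0}(g.\varepsilon)$ for all $g$. The two sides of $(\mathrm{Rand}_W)$ are therefore the same function of $\varepsilon$ and of $h.\varepsilon$ respectively, and $h.\varepsilon\sim\varepsilon$. ∎

### A.3. Proof of Lemma 3.4

After taking a linear preimage of $E$, we may assume that the $\zeta_l$ are standard Gaussian. Norms of functions refer to this measure. Let $O_\sigma f(x)=\mathbb Ef(\sigma x+\sqrt{1-\sigma^2}\,\zeta_1)$. We use three published results.

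- **Hypercontractivity** (Nelson, 1973). For $\sigma\in[0,1]$, $\|O_\sigma f\|_2\le\|f\|_{1+\sigma^2}$.
- **Gaussian Hölder inequality** (Chen, Dafnis and Paouris, 2015, Theorem 1). If $V_1,\dots,V_\nu$ are jointly Gaussian standard vectors whose joint covariance is at most $2I$, then $\mathbb E\prod_a|f(V_a)|\le\|f\|_2^\nu$.
- **Gram matrices** (Vershynin, 2018, Theorem 4.6.1). Let $s^1,\dots,s^\nu$ be independent and uniform on $\{\pm1\}^N$. Put $\Gamma=(\langle s^a,s^b\rangle/N)_{a,b}$ and $\delta=\min(1,\|\Gamma-I\|_{\rm op})$. Then $\delta\le C_0(\sqrt\nu+\tau)/\sqrt N$, where $C_0$ is absolute, $\tau\ge0$ and $\mathbb P(\tau>x)\le2e^{-x^2}$.

Let $f=\mathbf 1_E/\kappa$ and $\bar f=f-1$. Since $f$ is even and has mean one, its Hermite expansion is $1+\sum_{d\ge2}f_d$. For $x\in[0,1]$, hypercontractivity gives
$$
\|O_{\sqrt x}\bar f\|_2^2=\sum_{d\ge2}x^d\|f_d\|_2^2\le\|f\|_{1+x}^2=\kappa^{-2x/(1+x)}\le e^{2xL}.
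$$
For $x\le1/L$, comparison with the sum at $1/L$ gives the bound $e^2(xL)^2$. In all cases, therefore,
$$
\|O_{\sqrt x}\bar f\|_2\le xL\,e^{1+xL}. \tag{3}
$$

Put $Z_a=N^{-1/2}\sum_ls_l^a\zeta_l$, with the $s^a$ independent of the $\zeta_l$. Then
$$
\mathbb E(\widehat\kappa/\kappa-1)^\nu=\mathbb E\prod_{a\le\nu}\bar f(Z_a).
$$
We claim that
$$
\Big|\mathbb E\Big[\prod_a\bar f(Z_a)\ \Big|\ s^1,\dots,s^\nu\Big]\Big|\le(\delta L\,e^{1+\delta L})^\nu. \tag{4}
$$
If $\delta=1$, this follows from $|\bar f|\le e^L$. If $\delta=0$, the $Z_a$ are independent and the expectation vanishes.

Otherwise, $\Gamma=\delta\Gamma'+(1-\delta)I$, where $\Gamma'=I+(\Gamma-I)/\delta$ has unit diagonal and spectrum in $[0,2]$. Given the signs, $(Z_a)$ therefore has the law of $(\sqrt\delta\,V_a+\sqrt{1-\delta}\,V'_a)$. Here $(V_a)$ has covariance $\Gamma'\otimes I$, and the $V'_a$ are i.i.d. standard and independent of $(V_a)$. Integrating out the $V'_a$ leaves $\mathbb E\prod_aO_{\sqrt\delta}\bar f(V_a)$. The Gaussian Hölder inequality and (3) then give (4).

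Finally, let $u=C_0L\sqrt{\nu/N}\le C_0$. Since $\delta L\le u(1+\tau/\sqrt\nu)$, the right-hand side of (4) is at most
$$
(ue^{1+C_0})^\nu\,e^{(1+C_0)\sqrt\nu\,\tau}.
$$
By the tail bound on $\tau$, the last factor has expectation at most $C_2^\nu$ for an absolute constant $C_2$. ∎

### A.4. Proof of Theorem 3.3

The $B$ sign vectors are orthogonal to one another and to the within-pair contrasts. Hence the vectors $n^{-1/2}\sum_js_jX_j$, $s\in\mathcal G$, and the unnormalized differences $D_l$ are all independent. The $B-1$ vectors with $s$ different from the identity have law $\mathcal N(0,\Sigma)$, whatever $\mu$ is (as in Koning, 2023). Also $D_l/\sqrt2\sim\mathcal N(0,\Sigma)$. Normalizing the signs of the $D_l$ does not change the law of $\widehat F_k$ given $X$.

Write $F_k$ for the distribution function of $q_{(k:m)}$, which is continuous. Write $\widehat\lambda$ for the calibration (1) of $\widehat t$.

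**Step 1: a fixed set $A$.** Put
$$
\lambda_A=\lambda^\Sigma((1-\eta)\alpha,A),\qquad x^A=t^\Sigma(\lambda_A),\qquad y^A=t^\Sigma((1-\eta)\lambda_A).
$$
A union bound gives $\lambda_A\ge\alpha/(2K)$. So $F_k(x_k^A)=\lambda_A$ and $F_k(y_k^A)=(1-\eta)\lambda_A$ are both at least $\alpha/(4K)\ge e^{-\ell}$.

Let $\Omega_A$ be the event on which the following two conditions hold:

1. $|\widehat F_k(z)/F_k(z)-1|\le\eta/2$ for all $k\le K$ and $z\in\{x_k^A,y_k^A\}$;
2. at most $\alpha B-1$ of $c_2(A),\dots,c_B(A)$ cross $x^A$.

On $\Omega_A$, put $\lambda'=(1-\eta/2)\lambda_A$. The first condition gives $\widehat F_k(y_k^A)<\lambda'\le\widehat F_k(x_k^A)$, so $y^A\le\widehat t(\lambda')\le x^A$. The second condition then gives $\widehat\lambda(A)\ge\lambda'$. Thus
$$
\widehat t(\widehat\lambda(A))\ge y^A\quad\text{on }\Omega_A. \tag{5}
$$

**Step 2: the probability of $\Omega_A$.** Fix $k$ and $z$ as in the first condition. Apply Lemma 3.4 to the symmetric set $\{v:\varphi(v)_{(k:m)}\le z\}$, with $L=\ell$ and an even $\nu\in[2\ell,2\ell+2]$. For $C$ large, Markov's inequality gives $|\widehat\kappa/F_k(z)-1|\le\eta/8$ outside an event of probability $e^{-2\ell}$.

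Given the $D_l$, the variable $M\widehat F_k(z)$ is $\mathrm{Bin}(M,\widehat\kappa)$. When the preceding bound holds, Chernoff's inequality and the assumption on $M$ give $|\widehat F_k(z)/\widehat\kappa-1|\le\eta/4$ with probability at least $1-2e^{-2\ell}$. So the first condition fails with probability at most $6Ke^{-2\ell}$.

The count in the second condition is binomial with mean at most $(1-\eta)\alpha B$, and $\eta\alpha B\ge2$. By Bernstein's inequality and the assumption on $B$, it exceeds $\alpha B-1$ with probability at most $e^{-2\ell}$. Hence $\mathbb P(\Omega_A^c)\le7me^{-2\ell}$.

**Step 3: the step-down sequence.** Let $\widetilde A^{(j)}$ be the sets (2) of the benchmark procedure. There are at most $m+1$ distinct such sets. They are functions of $p(X)$, which is independent of the family of events $(\Omega_A)_A$. Therefore all the events $\Omega_{\widetilde A^{(j)}}$ occur with probability at least $1-14m^2e^{-2\ell}\ge1-\beta$.

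Suppose that they do, and let $A^{(j)}$ be the sets of the paired procedure. If $A^{(j)}\subset\widetilde A^{(j)}$, then monotonicity and (5) give
$$
\widehat t(\widehat\lambda(A^{(j)}))\ge\widehat t(\widehat\lambda(\widetilde A^{(j)}))\ge y^{\widetilde A^{(j)}}.
$$
This implies $A^{(j+1)}\subset\widetilde A^{(j+1)}$. By induction, the inequality holds for every $j$. Taking $j=0$ and $j$ large proves the two assertions. ∎

## Appendix B. Proofs for Section 4

Both counterexamples use the following observation.

**Lemma B.1.** *Let $J$ be a nonempty set of at most $\alpha B$ indices. Suppose that $c_{j,k}<c_{j',k}$ for all $j\in J$, $j'\notin J$ and $k\le K$. Then the plug-in thresholds satisfy $t_k\ge\min_{j\notin J}c_{j,k}$ for all $k$.*

*Proof.* At $\lambda=(|J|+1)/B$, the template equals these minima. Only the curves in $J$ cross it, so the calibrated level is at least this $\lambda$. ∎

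### B.1. Proof of Theorem 4.1

**Part 1.** Let $d$ be the number of drawn sign vectors equal to $\pm(1,\dots,1)$, including $g_1$. Then $d\sim1+\mathrm{Bin}(B-1,2^{1-n})$. If $d>\alpha B$, the curve $c_1$ occurs too often to cross the calibrated thresholds. Since $c_1(\mathcal H_0)\ge c_1$, no error occurs. This proves the upper bound.

For the lower bound, fix $K$ and choose $A>1$ with $A(1-2/n)<1$. Take $K$ false nulls with $\sqrt n\,\mu_i=A\sqrt{2\log m}$, and let $m\to\infty$. Condition on sign vectors with $d\le\alpha B$. Let $s^1=(1,\dots,1),s^2,\dots,s^b$ represent their classes up to a global sign. Then $b\ge2$, and $|\langle s^a,s^{a'}\rangle|/n\le1-2/n$ for $a\ne a'$.

For a false null $i$, we have $mp_i(X)\to0$ and $mp_i(s^a.X)\to\infty$ for $a\ge2$, in probability.

For a true null, $\mathbb P(p_i(s^a.X)\le x/m)=x/m$. Two standard normal variables with correlation $\rho$ both exceed $u$ in absolute value with probability at most $4e^{-u^2/(1+|\rho|)}$, as one sees from their sum and difference. Hence, for $a\neq a'$,
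$$
\mathbb P\big(p_i(s^a.X)\le x/m,\ p_i(s^{a'}.X)\le x/m\big)=o(1/m).
$$
The rows are independent, so the Poisson limit of the multinomial distribution applies. The $b$ null curves, multiplied by $m$, converge jointly to $(\Pi^a_k)_{k\le K}$, $a\le b$. These are the first arrival times of $b$ independent unit-rate Poisson processes.

With probability tending to one, Lemma B.1 therefore applies to the $d$ copies of $c_1$, and every other curve equals its null curve. The conditional JER thus has lower limit at least
$$
\mathbb P\Big(\bigcup_{k\le K}E_k\Big),\qquad E_k=\Big\{\Pi_k^1<\min_{a\ge2}\Pi_k^a\Big\}. \tag{6}
$$
Each $E_k$ has probability $1/b$, so the event that infinitely many occur has probability at least $1/b$. This event is invariant under finite permutations of the i.i.d. vectors of interarrival times. By the Hewitt–Savage law, it has probability one. Hence (6) tends to one as $K\to\infty$. Averaging over the finitely many sign configurations proves part 1.

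For $K=2$ and $B=1/\alpha$, we have $b=B$ with probability tending to one as $n\to\infty$, and then (6) is strictly larger than $1/B$. This proves the remark that follows the theorem.

**Part 2.** Take $m_0$ true nulls with independent noise. Take also $m_1$ false nulls with mean $\theta/\sqrt n$ and noise $\langle v_i,\omega\rangle$. Here $v_i=(\cos(\pi i/m_1),\sin(\pi i/m_1))$, and $\omega\sim\mathcal N(0,I_2)$ is independent of the null noise.

As $n\to\infty$, the normalized Gram matrix of the $B$ sign vectors tends to the identity in probability. The $B$ vectors of statistics therefore converge in law to independent vectors $Z^1,\dots,Z^B$. Their null coordinates are i.i.d. standard normal. Their other coordinates are $\theta\mathbf 1\{j=1\}+\langle v_i,\omega^j\rangle$, with independent copies $\omega^j$ of $\omega$.

In this limit, choose the parameters in the following order, so that each of the three statements fails with probability less than $\delta/3$.

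1. Choose $K_0$, and then $m_0$, using (6) and the Poisson limit. For some $k\le K_0$, the null curve of $Z^1$ is strictly below the other null curves at $k$. Moreover, for each $j\ge2$, the $K_0$ largest null values $|Z_i^j|$ exceed $\|\omega^j\|$.
2. Choose $\theta$. The number $\theta-\|\omega^1\|$ exceeds every $\|\omega^j\|$ and every null value $|Z_i^j|$.
3. Choose $m_1$. For each $j\ge2$, at least $m_0$ values $|\langle v_i,\omega^j\rangle|$ are smaller than all the null values $|Z_i^1|$. This is possible because the directions $v_i$ become dense.

When all three statements hold, $c_{1,k}<c_{j,k}$ for all $j\ge2$ and $k\le m$. This follows from statement 2 for $k\le m_1$, and from statements 2 and 3 for $k>m_1$. By statement 1, also $c_1(\mathcal H_0)_k<\min_{j\ge2}c_{j,k}$ for some $k$.

These two conclusions define an open event. By the portmanteau theorem, it has probability at least $1-\delta$ for all large $n$. On this event, Lemma B.1 with $J=\{1\}$ shows that an error occurs. ∎

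### B.2. Proof of Theorem 4.2

We first describe a way of building models. Let $X=(x_g)_{g\in\mathcal G}$ be an array of vectors in $[0,1]^m$. Set $(h.X)_g=x_{gh}$ and $p(X)=x_{\rm id}$, so that $p(g.X)=x_g$. Suppose that the null coordinates of $x_g$ are $y_{gU}$, where $(y_u)_{u\in\mathcal G}$ is fixed and $U$ is uniform on $\mathcal G$. Then (Rand) holds, however the other coordinates depend on $U$.

**Upper bound.** The plug-in threshold $t_k$ is at most the $(\lfloor\alpha B\rfloor+1)$-th smallest of the $c_{j,k}$. That order statistic is the calibrated threshold of the deterministic template whose $k$-th coordinate is $\lambda$ and whose other coordinates vanish. By Theorem 3.1, an error at $k$ has probability at most $\alpha$. Now sum over $k$.

**Lower bound.** Take a rational $a\in(0,\alpha)$ with $Ka\le1$. Take a group with disjoint subsets $G_1,\dots,G_K$, each of size $a|\mathcal G|$. Use $K$ true nulls, with
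$$
y_{u,k}=\begin{cases}(k-1+a)/K&\text{if }u\in G_k,\\ k/K&\text{otherwise.}\end{cases}
$$
Permuting their labels once, uniformly at random, makes each of them a valid $p$-value and changes no curve. Add $K$ false nulls. Their $p$-values at $g$ are $0$ if $U$ and $gU$ belong to the same set $G_k$, and $1$ otherwise.

Suppose that $U\in G_k$, and let $J=\{j:g_jU\in G_k\}$. Then $|J|/B\to a<\alpha$ almost surely. The curves in $J$ are zero, while all the others are positive and equal to $k/K$ at $k$. For large $B$, Lemma B.1 gives $t_k\ge k/K>y_{U,k}$, which is an error. Hence $\liminf_B\mathrm{JER}\ge Ka$. Let $a$ increase to $\min(\alpha,1/K)$. ∎

### B.3. Proof of Theorem 4.3

Adjoin an infinite i.i.d. uniform sequence to the entries of the collection. Call a tuple $c$ *regular* if its $BK$ entries are distinct elements of this countable set. By Fubini's theorem, for almost every collection we can fix the sequence so that it is dense in $(0,1)$ and $|S(c)|=r$ for every regular $c$. All tuples below are regular.

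Say that $x$ is *beneath* $y$, and that $y$ is *above* $x$, if $x_K<y_1$.

**Step 1: a consequence of validity.** Let $c'$ be obtained from $c$ by replacing some curves by curves beneath them. We claim that
$$
c_j\text{ crosses }T(c')\quad\Longrightarrow\quad j\in S(c). \tag{7}
$$
Index the curves by $\mathcal G$, and use the construction of Section B.2 with $K$ true nulls and $y_u=c_u$. Set all the other $p$-values to $1$, with one exception. When $U=j$ and $c'_{gU}\ne c_{gU}$, let $K$ of them at $g$ be the entries of $c'_{gU}$.

The rule then sees $c'$ if $U=j$, and $c$ otherwise. The observed null curve is $c_U$. If (7) failed, the JER would be $(r+1)/B>\alpha$.

Since $|S(c)|=|S(c')|=r$, (7) shows that each of the following moves leaves $S$ unchanged:

- replacing curves in $S$ by curves beneath them;
- replacing curves outside $S$ by curves above them.

**Step 2: a fixed order.** Take between $2$ and $B-r+1$ members of the collection. Complete them to a tuple with $r-1$ curves beneath the whole collection, and with curves above the whole collection in the remaining places.

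Whenever a curve crosses, so does every curve beneath it. Hence $S$ consists of the $r-1$ low curves and exactly one member, which we call the *winner*. The winner does not depend on the completion, because the moves of Step 1 lead from any two completions to a common one.

Write $x\prec y$ if $x$ is the winner of $\{x,y\}$. Suppose that a tuple contains two members $x$ and $y$, with $x$ in $S$ and $y$ outside $S$. Moving all its other curves as in Step 1 shows that $x\prec y$.

In particular, the winner of any triple precedes the other two members. So $\prec$ has no cycle of length three, and it is a total order $x^1\prec\dots\prec x^Q$. For a tuple of $B$ members, $S$ indexes the first $r$ in this order.

**Step 3: a template.** Let $\tau^i$ be the coordinatewise minimum of $x^i,\dots,x^Q$. These vectors are non-decreasing in $i$, and $x^l$ does not cross $\tau^i$ for $l\ge i$.

For $i<Q$, choose at most $K$ curves among $x^{i+1},\dots,x^Q$ whose coordinatewise minimum is $\tau^{i+1}$. Add $x^i$ and complete as in Step 2, which is possible because $B\ge r+K$. The winner is $x^i$. Thus $x^i$ crosses the thresholds of the rule while the chosen curves do not, so these thresholds are at most $\tau^{i+1}$. It follows that $x^i$ crosses $\tau^{i+1}$.

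Consequently, $x^l$ crosses $\tau^i$ if and only if $l<i$. Define $t(0)=0$ and $t(\lambda)=\tau^{\lceil\lambda Q\rceil}$ for $\lambda>0$. When this template is calibrated on $B$ members, exactly the first $r$ of them cross, as required. ∎

## References

- Andreella, A., Vesely, A., Weeda, W. and Goeman, J. (2023). Selective inference for fMRI cluster-wise analysis, issues, and recommendations for critical vector selection: a comment on Blain et al. arXiv:2307.02115.
- Arlot, S., Blanchard, G. and Roquain, E. (2010). Some nonasymptotic results on resampling in high dimension, I and II. *Ann. Statist.* 38, 51–99.
- Biggs, F., Schrab, A. and Gretton, A. (2023). MMD-FUSE: learning and combining kernels for two-sample testing without data splitting. *NeurIPS* 36.
- Blain, A., Thirion, B. and Neuvial, P. (2022). Notip: non-parametric true discovery proportion control for brain imaging. *NeuroImage* 260, 119492.
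- Blanchard, G., Neuvial, P. and Roquain, E. (2017). Post hoc inference via joint family-wise error rate control. arXiv:1703.02307. Numbering follows the preprint with this title. Published as: Post hoc confidence bounds on false positives using reference families, *Ann. Statist.* 48 (2020), 1281–1303.
- Chen, W.-K., Dafnis, N. and Paouris, G. (2015). Improved Hölder and reverse Hölder inequalities for Gaussian random vectors. *Adv. Math.* 280, 643–689.
- Goeman, J. J. and Solari, A. (2011). Multiple testing for exploratory research. *Statist. Sci.* 26, 584–597.
- Hemerik, J., Solari, A. and Goeman, J. J. (2019). Permutation-based simultaneous confidence bounds for the false discovery proportion. *Biometrika* 106, 635–649.
- Ignatiadis, N. and Roquain, E. (2026). Empirical Bayes prepivoting under group invariance: false discovery rate control and moderated t-tests. arXiv:2609.26764.
- Koning, N. W. (2023). More power by using fewer permutations. arXiv:2307.12832.
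- Koning, N. W. and Hemerik, J. (2022). More efficient exact group-invariance testing: using a representative subgroup. arXiv:2202.00967.
- Meinshausen, N. (2006). False discovery control for multiple tests of association under general dependence. *Scand. J. Statist.* 33, 227–237.
- Meinshausen, N., Maathuis, M. H. and Bühlmann, P. (2011). Asymptotic optimality of the Westfall–Young permutation procedure for multiple testing under dependence. *Ann. Statist.* 39, 3369–3391.
- Nelson, E. (1973). The free Markoff field. *J. Funct. Anal.* 12, 211–227.
- Thomson, W. and Myerson, R. B. (1980). Monotonicity and independence axioms. *Internat. J. Game Theory* 9, 37–49.
- Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge University Press.
- Zinovev, R. (2026). Confidence regions for a mean from sign-flipped residuals. arXiv:2611.40514.
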